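\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\ZZ{{\mathbb{Z}}}
\def\QQ{{\mathbb{Q}}}
\def\CC{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\def\K{{\mathscr{K}}}
\def\C{{\mathscr{C}}}
\def\E{{\mathscr{E}}}
\def\F{{\mathscr{F}}}
\def\OO{{\mathscr{O}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\loc}{loc}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}
\numberwithin{equation}{section}

\newtheorem{them}{Theorem}[section]
\newtheorem{pro}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\newtheorem{cl}[them]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[them]{Definition}
\newtheorem{exa}[them]{Example}

\title[Chains of minimal rational curves and Hurwitz--Radon numbers]{Short chains of minimal rational curves on Fano manifolds and Hurwitz--Radon numbers}
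\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Fano $n$-fold of Picard number $1$ whose minimal rational curves have anticanonical degree $p+2$. Two such curves can join two general points only if $p+2>\frac{n+1}{2}$. We prove that they do as soon as $p+2\geq\frac{n+1}{2}+\log_2n$, and that three curves suffice when $p+2\geq\frac{n+1}{2}$. Nothing is assumed about the polarization or about the varieties of minimal rational tangents. The precise bound is expressed by Hurwitz--Radon numbers, and it is attained in the first eight cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano $n$-fold of Picard number $\rho=1$, where $n\geq3$. A {\it minimal rational component} $\K$ of $X$ is a dominating family of rational curves of least anticanonical degree. We write this degree as $p+2$. The tangent directions of the $\K$-curves through a general point $x$ form the {\it variety of minimal rational tangents} $\C_x\subset\PP(T_xX)$. By the work of Koll\'ar--Miyaoka--Mori \cite{KMM} and Nadel \cite{Na}, two general points of $X$ are joined by a chain of general $\K$-curves. The least number of curves in such a chain is the {\it length} $l_\K$. The chains of $k$ curves starting from $x$ sweep out a locus of dimension $d_k\leq k(p+1)$. Thus $l_\K\leq2$ requires $n\leq2p+2$, and we ask how far this condition is from being sufficient.

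Hwang and Kebekus bounded $d_2$ from below by means of the secant variety of $\C_x$. When $\C_x$ is smooth, Zak's theorem on linear normality \cite{Za} applies, and one obtains the following.

\begin{them}[\cite{HK,IR}]\label{HKIR}
If the ample generator of ${\rm Pic}(X)$ is very ample and the Fano index satisfies $i_X>\frac23n$, then $l_\K\leq2$.
\end{them}

However, $\C_x$ can be singular \cite{HKi}. With no hypothesis on $\C_x$, Watanabe settled two cases.

\begin{them}[{\cite[Theorem 1.2]{Wa1}}]\label{Wat}
One has $l_\K=2$ for $p=n-3>0$, and $l_\K=3$ for $(n,p)=(5,1)$.
\end{them}

Assuming that the family of $\K$-curves through $x$ is irreducible of positive dimension, he then proved $l_\K\leq\lfloor\frac{n-p}{2}\rfloor+1$ \cite{Wa2}. This gives $l_\K\leq2$ only for $p\geq n-3$, and the case $(n,p)=(7,3)$ was left undecided there.

We treat the whole range $n\leq2p+3$, again with no hypothesis on $\C_x$. Define $a(m)$ for $m\geq1$ by
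\[
(a(1),\dots,a(8))=(1,2,4,4,8,8,8,8),\qquad a(m+8)=16\,a(m).
\]
This is the least integer whose Hurwitz--Radon number is at least $m$. It is nondecreasing, and it satisfies $a(m)\geq m$ and $a(m)\geq2^{m/2-1}$.

\begin{them}[Theorem~\ref{length}]\label{MT1}
Let $X$ be a Fano $n$-fold of $\rho=1$ and $\K$ a minimal rational component. Put $m:=2p+3-n$.
\begin{enumerate}
\item If $m=0$, then $l_\K=3$.
\item If $m\geq1$, then $l_\K\leq3$. If moreover $n<2a(m)+m+3$, then $l_\K\leq2$.
\end{enumerate}
\end{them}

Theorem~\ref{Wat} consists of the cases $m=n-3>0$ and $(m,n)=(0,5)$. We also get $l_\K=2$ for $(n,p)=(7,3)$. For each $m\leq8$ the bound in (ii) is optimal. The manifolds in the table below have $l_\K=3$ and $n=2a(m)+m+3$ (Example~\ref{sharp}). Here $S_5$ is the $15$-dimensional spinor variety, and $(1)^j$ is a general linear subspace of codimension $j$.

\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
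\hline
$m$&$n$&$p$&$X$&$m$&$n$&$p$&$X$\\ \hline\hline
$1$&$6$&$2$&$LG(3,6)$&$5$&$24$&$13$&$E_7(\omega_7)\cap(1)^3$\\
$2$&$9$&$4$&$G(3,6)$&$6$&$25$&$14$&$E_7(\omega_7)\cap(1)^2$\\
$3$&$14$&$7$&$S_5\cap(1)$&$7$&$26$&$15$&$E_7(\omega_7)\cap(1)$\\
$4$&$15$&$8$&$S_5$&$8$&$27$&$16$&$E_7(\omega_7)$\\
\hline
\end{tabular}
\end{center}

Since $a(m)$ grows exponentially, the constant $\frac23$ of Theorem~\ref{HKIR} can be lowered asymptotically to the best possible one, $\frac12$. Note that $p+2\geq i_X$.

\begin{cor}[Corollary~\ref{half}]
If $p+2\geq\frac{n+1}{2}+\log_2n$, then $l_\K\leq2$.
\end{cor}

Theorem~\ref{MT1} comes from an estimate which holds for all $n$ and $p$.

\begin{them}[Theorem~\ref{span}]\label{MT2}
Assume that $\delta:=2p+2-d_2$ is positive. Then $d_k-d_{k-1}\geq a(\delta)+1$ for $2\leq k<l_\K$. In particular $p\geq\delta+a(\delta)$ if $l_\K\geq3$.
\end{them}

The table suggests that $m\geq9$ should always imply $l_\K\leq2$. Theorem~\ref{MT1} gives this for $n\leq43$, but we do not prove it in general. It is the analogue for chains of the question of Lazarsfeld and Van de Ven \cite{LV} whether a smooth variety with proper secant variety has secant defect at most $8$. On the other hand, the corollary has no counterpart for three curves: $3(p+1)-n$ can be arbitrarily large while $l_\K\geq4$ (Example~\ref{four}).

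The closest relatives of Theorem~\ref{MT2} concern smooth secant defective varieties of special kinds. They are Russo's divisibility theorem for manifolds with quadratic entry loci \cite{Ru}, Landsberg's Clifford modules \cite{La}, and Nash's work on both \cite{Ns1,Ns2}. In our setting neither a smooth embedded variety nor a quadric is available. We work with the smooth projective variety $Q$ of chains of two curves with fixed ends (Section~3). It is a divisor in the space $Y$ of their smoothings, a pair of the kind studied by de Jong and Starr \cite{dJS}. In Section~5 we construct a symmetric matrix factorization, in the sense of Eisenbud \cite{Ei}, of the equation of $Q$ in $Y$. In Section~4 we show that such a factorization obeys the Hurwitz--Radon bound, whatever $Q$ is. The tool there is the Frobenius construction behind the lim Ulrich sequences of Ma \cite{Ma} and Iyengar--Ma--Walker \cite{IMW}. Apart from that step, the ground field is $\CC$.

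\section{Chains of free curves and varieties of minimal rational tangents}

Except in Section~4, $X$, $\K$, $n$ and $p$ are as in the introduction. Let $U$ be the universal family over the locus of free curves in $\K$, and let $\mu:U\to X$ be the evaluation map. For a free curve $f:\PP^1\to X$, let $T^+\subset f^*T_X$ be the sum of the summands of positive degree. The curve is {\it standard} if $f^*T_X\cong\OO(2)\oplus\OO(1)^p\oplus\OO^{n-1-p}$.

\begin{pro}[see {\cite[Section 1]{Hw}, \cite[II.3]{Ko}}]\label{basic}
\begin{enumerate}
\item $U$ is smooth and irreducible, and $\mu$ is smooth of relative dimension $p$. For general $x$, all $\K$-curves through $x$ are free and $\K_x:=\mu^{-1}(x)$ is projective.
\item A general $\K$-curve is standard and misses a given closed subset of codimension $\geq2$.
\item The tangent map $\tau_x:\K_x\dashrightarrow\PP(T_xX)$ is an immersion at every standard curve. The affine tangent space of the corresponding branch of $\C_x$ is the fiber of $T^+$ at $x$.
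\end{enumerate}
\end{pro}

In particular, standard curves are dense in $\K_x$ for general $x$.

\begin{defi}
A {\it $k$-chain} is a sequence of free $\K$-curves $f_i:C_i\cong\PP^1\to X$, $1\leq i\leq k$, each with two distinct marked points, such that the second point of $C_i$ and the first point of $C_{i+1}$ have the same image. Gluing gives a map $f:C\to X$ from a nodal curve. We denote marked points by their images, and we write $T_i^+(y)\subset T_yX$ for the fiber of $T^+$ at a marked point $y$ of $C_i$.

Let $M_k$ be the space of $k$-chains up to isomorphism, and let $\ev:M_k\to X\times X$ record the two ends. For a component $M$ of $M_k$, put $d(M):=\dim\ev(M)-n$.
\end{defi}

The space $M_1$ is open in $U\times_\K U$, and $M_k=M_1\times_X\dots\times_XM_1$. So $M_k$ is smooth of pure dimension $n+k(p+1)$, and passing to a subchain is a smooth morphism. For general $x$, let $\loc^k(x)$ be the closure of the set of ends of $k$-chains starting from $x$. Its dimension is $d_k=\max_Md(M)$, and $d_1=p+1$. Since $\rho=1$, one has $d_k=n$ for some $k$ \cite[IV.4.14]{Ko}. The least such $k$ is the length $l_\K$ of \cite{HK,Wa1}.

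\begin{lem}\label{tangent}
Take a general chain in a component $M$ of $M_k$, with ends $x$ and $z$, and put
\[
V_x:=\{s(x)\mid s\in H^0(C,f^*T_X),\ s(z)=0\}.
\]
Then $\dim V_x=d(M)$ and $V_x\supset T_1^+(x)$. If $k\geq2$, $y$ is the first node and $V_y$ is the corresponding space for $(C_2,\dots,C_k)$, then $d(M)=\dim(V_y+T_1^+(y))$.
\end{lem}

\begin{proof}
The image of the differential of $\ev$ is the image of $H^0(C,f^*T_X)$ in $T_xX\oplus T_zX$, and it surjects onto $T_zX$. Generic smoothness gives $\dim V_x=d(M)$. Write $f_1^*T_X=T^+\oplus\OO^{n-1-p}$. Sections of $T^+$ take arbitrary values at two points, and sections of the other summand are constant. Hence $V_x\supset T_1^+(x)$ and $V_x/T_1^+(x)\cong(V_y+T_1^+(y))/T_1^+(y)$.
\end{proof}

\begin{lem}[cf. \cite{KMM}]\label{growth}
If $d_k<n$, then $d_{k+1}>d_k$.
\end{lem}

\begin{proof}
Suppose that $d_{k+1}=d_k$, and let $W$ be a component of $\loc^k(x)$ of this dimension. Each component of $\mu^{-1}(W)$ dominates $W$. The curves which it parametrizes sweep out an irreducible subset of $\loc^{k+1}(x)$ whose closure contains $W$, hence equals $W$. So every free $\K$-curve meeting $W$ lies in $W$. Then $W$ contains $x$ and every $\loc^j(x)$, and therefore $W=X$.
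\end{proof}

Let $u_0\in\K_y$ be a standard curve and $v(u)\in T_yX$ a local lift of $\tau_y$ near $u_0$. If $\xi\in T_y^*X$ annihilates $T^+(y)$, the function $\xi(v(u))$ vanishes to second order at $u_0$. Its Hessian $\II_\xi$ is the {\it second fundamental form} in the direction $\xi$. For a holomorphic function $g$ near $(x,y)\in X\times X$, the mixed second derivatives of $g$ define a bilinear form $B_g$ on $T_xX\times T_yX$. It is independent of the coordinates chosen on the two factors.

\begin{lem}\label{hessian}
Take a standard $1$-chain from $x$ to $y$. Suppose that $g\circ\ev$ vanishes near this point of $M_1$, and put $\xi:=\partial_yg(x,y)\in T^*_yX$. Then $\xi$ annihilates $T^+(y)$, and the rank of $B_g$ on $T^+(x)\times T^+(y)$ is $\rk\II_\xi$.
\end{lem}

\begin{proof}
The nearby $1$-chains ending at $y$ have coordinates $(u,\lambda)$, where $u\in\K_y$ and $\lambda$ is the position of the first marked point. Their starting points $x(u,\lambda)$ form a submanifold with tangent space $T^+(x)$. By moving the end of each chain, we see that $\partial_yg(x(u,\lambda),y)$ annihilates the space $T^+(y)$ of the curve $u$. This space has the basis $v(u),\partial_1v(u),\dots,\partial_pv(u)$. Differentiating these relations at the given chain, we get
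\[
B_g(\partial_\lambda x,v)=B_g(\partial_\lambda x,\partial_iv)=B_g(\partial_jx,v)=0,\qquad
B_g(\partial_jx,\partial_iv)=-\xi(\partial_i\partial_jv).\qedhere
\]
\end{proof}

\section{Varieties of minimal rational tangents in the case $d_2<2p+2$}

Let $M$ be a component of $M_2$ with $p+1<d(M)<2p+2$. Put $\delta_M:=2p+2-d(M)$ and $\Sigma:=\overline{\ev(M)}$. Let $Q$ be a connected component of the fiber of $M\to\Sigma$ over a general point $(x,z)$. The cotangent lines of $C_1$ at $x$ and of $C_2$ at $z$ form line bundles $L_1$ and $L_2$ on $Q$.

\begin{lem}\label{Q}
$Q$ is a smooth projective variety of dimension $\delta_M$. Each $L_i$ is ample, and it is isomorphic to the bundle of tangent lines of $C_i$ at the node.
\end{lem}

\begin{proof}
Smoothness and the dimension follow from generic smoothness. Both $x$ and $z$ are general in $X$, so the universal families $U_x\to\K_x$ and $U_z\to\K_z$ are projective. Since $d(M)>p+1$, no $\K$-curve contains both $x$ and $z$. Hence at no point of $U_x\times_XU_z$ does the node map to $x$ or to $z$. The fiber of $M_2$ over $(x,z)$ is therefore all of $U_x\times_XU_z$, and $Q$ is projective.

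The position of the node gives a morphism $y:Q\to X\setminus\{x,z\}$, which is finite by Bend and Break \cite[II.5]{Ko}. The curves $C_1$ form a $\PP^1$-bundle over $Q$ with two disjoint sections, $\sigma$ at $x$ and $\sigma'$ at the node. Their normal bundles are dual, so that of $\sigma'$ is $L_1$. Let $H$ be an ample line bundle on $X$, of degree $b$ on $\K$-curves. Then $f_1^*H(-b\sigma')$ is trivial on the fibers and on $\sigma$, so it is trivial. Restricting to $\sigma'$ gives $L_1^b\cong y^*H$, which is ample. The same applies to $L_2$.
\end{proof}

For smooth $\C_x$ and $2p>n-3$, the nondegeneracy of $\C_x$ is due to Hwang and Mok (see \cite[Theorem 2.5]{Hw}). We need a version without smoothness.

\begin{pro}\label{nondeg}
If $d_2<2p+2$, then for general $x$ every irreducible component of $\C_x$ spans $\PP(T_xX)$.
\end{pro}

\begin{proof}
Let $(f,t)\in U$ be general, let $x=f(t)$, and let $K$ be the component of $\K_x$ containing $(f,t)$. Let $W(f,t)\subset T_xX$ be the span of $\tau_x(K)$. It is the sum of the spaces $T^+(x)$ over the standard curves in $K$. Its dimension $w$ does not depend on the general point of $U$.

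Let $\pi:U_K\to K$ be the universal family, $\sigma$ its marked section, and $\Omega$ the pull-back of $\Omega_X$ to $U_K$. By freeness $\Omega(-\sigma)$ has no sections on any fiber. So the last sheaf in the exact sequence
\[
0\to\pi_*\Omega\to T_x^*X\otimes\OO_K\to R^1\pi_*\Omega(-\sigma)
\]
is locally free and commutes with base change. The image in it of any $\xi\in W(f,t)^\perp$ vanishes at the standard curves, hence everywhere. Thus $\xi$ extends uniquely to a section $\tilde\xi$ of $\Omega$ on $U_K$. Restricting to the given curve, we obtain a subspace $\Xi(f,t)\subset H^0(\PP^1,f^*\Omega_X)$ of dimension $n-w$. Its nonzero elements vanish nowhere.

\begin{cl}
Let $M$ be any component of $M_2$. For a general chain in $M$, with marked points $x,y,z$, the values of $\Xi(f_1,x)$ at $y$ form the space $W(f_2,y)^\perp$.
\end{cl}

Suppose that $d(M)>p+1$, and let $Q$ be as above and contain the chain. For $\xi\in W(f_1,x)^\perp$, pair $\tilde\xi$ with the tangent line of $C_2$ at the node. By Lemma~\ref{Q} this gives a section of $L_2^{-1}$ on $Q$, which must vanish. So $\tilde\xi(y)$ annihilates the tangent direction of $C_2$. Since $C_2$ can be moved in its component of $\K_y$ with $C_1$ fixed, $\tilde\xi(y)\in W(f_2,y)^\perp$. The claim follows because both spaces have dimension $n-w$.

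Suppose that $d(M)=p+1$. Then $T_1^+(y)=T_2^+(y)$ by Lemma~\ref{tangent}. Moving $C_2$, we see that this space is $W(f_2,y)$. Hence $w=p+1$ and $\Xi(f_1,x)=H^0(f_1^*\Omega_X)$, and the claim holds again.

The space $W(f_2,y)$ does not involve $x$. So for general $f$ the space $\Xi(f):=\Xi(f,t)$ is independent of the general point $t$, and the claim gives $W(f_1,y)=W(f_2,y)$. As $M$ was arbitrary, all components of $\C_y$ have the same span. The annihilators of these spans define a saturated subsheaf $\F\subset\Omega_X$ of rank $n-w$. It is a subbundle along a general $\K$-curve, and there $f^*\F=\Xi(f)\otimes\OO$ is trivial. Since ${\rm Pic}(X)\cong\ZZ$, we get $\det\F\cong\OO_X$, so that $H^0(X,\Omega_X^{n-w})\neq0$. On a Fano manifold this forces $w=n$.
\end{proof}

\section{Ranks of symmetric matrix factorizations}

This section is independent of the previous ones. When $Q$ is a quadric in $Y=\PP^{\delta+1}$, the next theorem is a form of the classical Hurwitz--Radon bound.

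\begin{them}\label{HR}
Let $Y$ be a smooth quasi-projective variety of dimension $\delta+1\geq2$ and $L$ a line bundle on $Y$. Let $\phi\in H^0(Y,L^2)$ be a section whose divisor $Q$ is smooth, irreducible and projective, with $L|_Q$ ample. Let $\Phi_1,\Phi_2$ be symmetric matrices of size $s>0$ with entries in $H^0(Y,L)$ such that $\Phi_1\Phi_2=\phi\cdot I$. Then $s=2r$ is even, both matrices have rank $r$ at every point of $Q$, and $r\geq a(\delta)$.
\end{them}

We first fix notation. Put $i':=3-i$, and define $G_i$ by
\begin{equation}\label{res}
0\to(L^{-1})^{\oplus s}\xrightarrow{\ \Phi_i\ }\OO_Y^{\oplus s}\to G_i\to0.
\end{equation}
It is an $\OO_Q$-module, locally free by the Auslander--Buchsbaum formula. On $Q$ the kernel of $\Phi_i$ is the image of $\Phi_{i'}$, since $\Phi_iv=\phi w$ implies $v=\Phi_{i'}w$. So we have exact sequences of vector bundles
\begin{equation}\label{per}
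0\to G_{i'}\otimes L^{-1}\to\OO_Q^{\oplus s}\to G_i\to0,
\end{equation}
and $\Phi_{i'}$ induces a nondegenerate symmetric form on $G_i$ with values in $L$.

Put $h:=c_1(L)$. For $\gamma\in H^*(Q,\QQ)$ we define
\[
\hat\chi(\gamma):=\frac{1}{\int_Qh^\delta}\int_Q\gamma\cdot\Bigl(\frac{h}{1-e^{-h}}\Bigr)^{\delta+2}\,\frac{1-e^{-2h}}{h}.
\]
This is the Riemann--Roch formula written as if $Q$ were a quadric.

\begin{lem}\label{positive}
If $\E$ is a direct summand of some $G_i\otimes G_j\otimes L^{-1}$, then $\hat\chi(\ch\E)\geq0$.
\end{lem}

\begin{proof}
Put $N:=\delta+1$.

{\it Step 1: a finite cover.} An effective Cartier divisor with ample normal bundle on a projective variety becomes ample after a birational morphism which is an isomorphism near the divisor \cite[III, Theorem 4.2]{Ha}. Apply this to a compactification of $Y$, and shrink $Y$ around $Q$. Then $Y$ is open in a normal projective variety $\bar Y$ on which $Q$ is ample. The closed set $\bar Y\setminus Y$ misses $Q$, so it is finite.

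Choose a nonzero rational section $\lambda$ of $L$, and let $Z_1$ be the normalization of $\bar Y$ in $\CC(Y)(\sqrt{\phi/\lambda^2})$. Over $Y$ the section $\phi$ becomes the square of a section of $L$, whose divisor is half the pull-back of $Q$. This divisor extends $L$ to an ample line bundle on $Z_1$. The entries of the $\Phi_i$ extend by normality.

For $b\gg0$, take finite morphisms $Z_1\to\PP^N$ and $(\PP^1)^N\to\PP^N$ which pull $\OO(1)$ back to $L^b$ and to $\OO(b,\dots,b)$. On the normalization of a component of the fiber product, $L$ and $\OO(1,\dots,1)$ differ by a torsion line bundle. We kill it by an \'etale cover. The result is an integral projective variety $Z$ with finite surjective morphisms $Z\to\bar Y$ and $\pi:Z\to(\PP^1)^N$ such that $L\cong\pi^*\OO(1,\dots,1)$. We use the same letters for pull-backs, and write $Q_Z$ for the pull-back of the divisor $Q$. The sequences \eqref{res} and \eqref{per} stay exact on $Z$ and $Q_Z$.

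{\it Step 2: asymptotic vanishing.} Spread these data out over a finitely generated $\ZZ$-algebra, and pass to the geometric fiber over a general closed point. Then $Z$ remains integral, $\pi$ finite, the $G_i$ locally free on $Q_Z$, the sequences exact and $\E$ a direct summand. Chern numbers on $Q_Z$ do not change. Let $q$ run over the powers of the characteristic, and let $F$ be the absolute $q$-th power Frobenius of $Z$. Following \cite{Ma} and \cite[Section 7]{IMW}, put $A:=\pi^*\OO(w_1,\dots,w_N)$, where $(w_1,\dots,w_N)$ is a permutation of $(1,\dots,N)$. Call a coherent sheaf $\F$ on $Z$ {\it good} if
\[
h^k\bigl(Z,F^*(\F\otimes L^c)\otimes A^q\bigr)=o(q^N)\qquad\text{for all $k>0$ and $c\geq-k$}.
\]

The sheaf $\OO_Z$ is good. Indeed we may assume $k\leq N$, and for $c\geq0$ we use Serre vanishing. For $-N\leq c<0$ one of the numbers $w_i+c$ is zero. By the K\"unneth formula, the twist of any fixed line bundle on $(\PP^1)^N$ by $\OO(w_1+c,\dots,w_N+c)^q$ then has total cohomology of dimension $O(q^{N-1})$. The same follows for $\pi_*\OO_Z$, by resolving it by sums of line bundles.

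The sequence \eqref{res} stays exact under $F^*$, because $Z$ is integral and $\det\Phi_i\neq0$. Its cohomology sequence shows that each $G_i$ is good. The sequences
\[
0\to G_i\otimes G_{j'}\otimes L^{-1}\to G_i^{\oplus s}\to G_i\otimes G_j\to0
\]
are locally split, so they also stay exact. They reduce the estimate for $G_i\otimes G_j$ at $(k,c)$ to that for $G_i\otimes G_{j'}$ at $(k+1,c-1)$. By descending induction on $k$, all $G_i\otimes G_j$ are good. Taking $c=-1$, we see that all the higher cohomology of $F^*\E\otimes A^q$ has dimension $o(q^N)$. Hence
\begin{equation}\label{liminf}
\liminf_{q\to\infty}q^{-N}\chi(Z,F^*\E\otimes A^q)\geq0.
\end{equation}

{\it Step 3: Riemann--Roch.} The sheaf $F^*\E$ is a vector bundle on the divisor $qQ_Z$. It has a filtration with quotients $\E^{(q)}\otimes L^{-2c}$, $0\leq c<q$, where $\E^{(q)}$ is the Frobenius pull-back of $\E$ on $Q_Z$. We have $\ch_k\E^{(q)}=q^k\ch_k\E$. Riemann--Roch for projective schemes \cite[Section 18.3]{Fu} gives
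\[
\chi(Q_Z,\E^{(q)}\otimes L^{-2c}\otimes A^q)=q^\delta\int_{Q_Z}\ch\E\cdot e^{c_1(A)-2ch/q}+O(q^{\delta-1}),
\]
uniformly in $c$. Summing over $c$, we find that \eqref{liminf} means
\begin{equation}\label{ineq}
\int_{Q_Z}\ch\E\cdot e^{c_1(A)}\,\frac{1-e^{-2h}}{2h}\geq0.
\end{equation}
Now average over all permutations. A symmetric class on $(\PP^1)^N$ is a polynomial in $h=c_1(\OO(1,\dots,1))$, so the average of $e^{c_1(A)}$ is such a polynomial $P(h)$. On $(\PP^1)^N$ we have $\int h^N=N!$ and $\int P(h)e^{ch}=(c+1)\cdots(c+N)$ for all $c$. Comparing with Riemann--Roch on $\PP^N$, we get $P(h)\equiv(h/(1-e^{-h}))^{N+1}$ modulo $h^{N+1}$. Return to characteristic zero and push forward to $Q$. The average of the left side of \eqref{ineq} is then a positive multiple of $\hat\chi(\ch\E)$.
\end{proof}

In the next proof, the use of symmetric squares to bound a rank is modelled on \cite{Wal}, and the use of the hard Lefschetz theorem on \cite{MPSW}.

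\begin{proof}[Proof of Theorem~\ref{HR}]
Put $\eta:=e^{-h}$. By \eqref{per} we have $\ch G_i+\eta\ch G_{i'}=s$ for $i=1,2$. Hence
\[
\ch G_1=\gamma+\theta,\qquad\ch G_2=\gamma-\theta,\qquad\text{where }\gamma=\frac{s}{1+\eta}\text{ and }h\theta=0.
\]
Let $\theta_k$ be the component of $\theta$ in $H^{2k}(Q,\QQ)$. By hard Lefschetz, $\theta_k=0$ for $2k<\delta$. In particular $\theta_0=0$, so both $G_i$ and both $\Phi_i|_Q$ have rank $r=s/2$. The isomorphism $G_1^*\cong G_1\otimes L^{-1}$ gives $\sum(-1)^k\theta_k=\eta\theta=\theta$, so $\theta_k=0$ for odd $k$. Therefore $\Theta:=\hat\chi(\theta^2)$ vanishes unless $4$ divides $\delta$.

Put $t:=1-\eta$. By a change of variable in the residue, the value of $\hat\chi$ on a power series $\varphi(t)$ is the coefficient of $t^\delta$ in $\varphi(t)(2-t)/(1-t)$. With $\nu:=2^{-\delta/2}r$, this gives
\[
\hat\chi(1)=1,\qquad\hat\chi(\eta\gamma^2)=2\nu^2,\qquad\hat\chi\Bigl(\frac{2r\eta}{1+\eta^2}\Bigr)=2\nu\cos\frac{\pi\delta}{4}.
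\]
For the last two we expanded $4r^2/(2-t)$ and used
\[
\frac{2-t}{2-2t+t^2}=\sum_{k\geq0}2^{-k/2}\cos\frac{\pi k}{4}\;t^k.
\]
By the splitting principle,
\[
\sum_{i=1}^2\ch(S^2G_i\otimes L^{-1})=\eta\gamma^2+\frac{2r\eta}{1+\eta^2}+\theta^2,\qquad
\ch(G_1\otimes G_2\otimes L^{-1})=\eta\gamma^2-\theta^2.
\]
The bundle $S^2G_i\otimes L^{-1}$ consists of the self-adjoint endomorphisms of $G_i$, so it is the direct sum of $\OO_Q$ and the trace-free part. Apply Lemma~\ref{positive} to the two trace-free parts and to $G_1\otimes G_2\otimes L^{-1}$. We obtain
\[
2\nu^2+2\nu\cos\frac{\pi\delta}{4}+\Theta\geq2,\qquad\Theta\leq2\nu^2.
\]
Thus $\nu^2+\nu\cos\frac{\pi\delta}{4}\geq1$ if $4\nmid\delta$, and $2\nu^2+\nu\cos\frac{\pi\delta}{4}\geq1$ if $4\mid\delta$. Since $\nu>0$, we get the following bounds.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\delta\bmod8$&$0$&$\pm1$&$\pm2$&$\pm3$&$4$\\ \hline
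lower bound for $\nu$&$1/2$&$1/\sqrt2$&$1$&$\sqrt2$&$1$\\
\hline
\end{tabular}
\end{center}
In every case the bound equals $2^{-\delta/2}a(\delta)$.
\end{proof}

\section{Smoothings of chains and spanning dimensions}

\begin{pro}\label{key}
Let $M$ be a component of $M_2$ with $p+1<d(M)<2p+2$. Take a general chain in $M$, with marked points $x,y,z$, and let $\xi\in T_y^*X$ annihilate $T_1^+(y)+T_2^+(y)$. Then the rank of $\II_\xi$ at $[C_1]\in\K_y$ is either $0$ or at least $a(\delta_M)$.
\end{pro}

\begin{proof}
We keep the notation of Section~3, with $Q$ containing the given chain.

{\it Step 1: smoothings.} A $2$-chain is a $2$-pointed stable map of genus $0$ without automorphisms. It satisfies $H^1(C,f^*T_X(-\sigma_i))=0$ for each of its ends $\sigma_1,\sigma_2$, and in particular it is unobstructed. So $M$ has a smooth irreducible open neighborhood $\widetilde M$ in the space of stable maps which carries a universal family, and in which $M$ is the smooth divisor of singular curves (see \cite[Sections 5 and 6]{FP}). We may assume that the vanishing of $H^1$ holds on all of $\widetilde M$. The normal bundle of $M$ is the product of the two tangent lines at the node. It is ample on $Q$ by Lemma~\ref{Q}.

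We show that $\ev(\widetilde M)\subset\Sigma$. Let $g$ be a function vanishing on $\Sigma$, regular on an affine open set which meets $\Sigma$. If $g\circ\ev$ is not identically zero, it vanishes along $M$ to a finite order $j\geq1$. Its leading term gives a nonzero section of $(L_1\otimes L_2)^{-j}$ on a general $Q$, which is impossible.

By generic smoothness, $\widetilde M\to\Sigma$ and $M\to\Sigma$ are smooth over $(x,z)$, which is a smooth point of $\Sigma$. Let $Y$ be the component containing $Q$ of the fiber of $\widetilde M\to\Sigma$, with the other components of $Y\cap M$ removed. Then $Y$ is smooth of dimension $\delta_M+1$, and $Q=Y\cap M$ as schemes.

{\it Step 2: the equation of $Q$.} Let $\pi:\mathcal C\to Y$ be the universal curve, with sections $\sigma_1,\sigma_2$ and map $f:\mathcal C\to X$. The conormal bundles of the $\sigma_i$ extend $L_1$ and $L_2$ to $Y$. With $H$ and $b$ as in the proof of Lemma~\ref{Q}, the bundle $f^*H(-b\sigma_1-b\sigma_2)$ is trivial on all fibers, so it comes from $Y$. Restricting it to the two sections, we get
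\begin{equation}\label{torsion}
L_1^b\cong L_2^b.
\end{equation}

Since $\OO(-\sigma_2)$ has no cohomology on the fibers, $\pi_*\OO(\sigma_1-\sigma_2)\cong L_1^{-1}$. This gives a section $\alpha_1$ of $\OO(\sigma_1-\sigma_2)\otimes\pi^*L_1$, and we define $\alpha_2$ by exchanging the indices. Then $\alpha_1\alpha_2=\pi^*\phi$ for some $\phi\in H^0(Y,L_1\otimes L_2)$.

On a smooth fiber $\alpha_1$ is a coordinate with a pole at $\sigma_1$ and a zero at $\sigma_2$, so $\phi$ has no zero outside $Q$. On a chain $\alpha_1$ vanishes on $C_2$, while on $C_1$ it has a simple pole at $\sigma_1$ and a simple zero at the node. Near a node there are local coordinates $u,v,\dots$ on $\mathcal C$ such that $uv$ is the pull-back of an equation of $Q$, and $u=0$ is the locus of the curves $C_2$. There $\alpha_1/u$ and $\alpha_2/v$ are units. Hence the divisor of $\phi$ is $Q$.

{\it Step 3: the matrix factorization.} Define $V_x\subset T_xX$ and $V_z\subset T_zX$ as the intersections of $T_{(x,z)}\Sigma$ with the two factors. The sheaves $P_i:=\pi_*f^*T_X(-\sigma_i)$ are locally free and commute with base change. For every curve $C$ of the family, $H^0(C,f^*T_X)$ maps onto $T_{(x,z)}\Sigma$ by Step~1. So evaluation at the opposite end gives surjections $P_1\to V_z\otimes\OO_Y$ and $P_2\to V_x\otimes\OO_Y$. Multiplication gives maps
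\[
\alpha_1:P_1\to P_2\otimes L_1,\qquad\alpha_2:P_2\to P_1\otimes L_2,
\]
and both composites are multiplication by $\phi$. Let $g$ be any holomorphic function near $(x,z)$ which vanishes on $\Sigma$.

\begin{cl}\label{sym}
For $s,s'$ in any fiber of $P_1$, one has
\[
B_g\bigl((\alpha_1s)(x),s'(z)\bigr)=B_g\bigl((\alpha_1s')(x),s(z)\bigr).
\]
\end{cl}

It suffices to check this for a smooth curve $f:\PP^1\to X$, with $f(0)=x$ and $f(\infty)=z$. Since ${\rm Hom}(\PP^1,X)$ is smooth at $f$, there are two-parameter deformations $F$ and $F'$ of $f$ whose derivatives at the origin are
\[
(\partial_1F,\partial_2F)=(\alpha_1s,s'),\qquad(\partial_1F',\partial_2F')=(\alpha_1s',s).
\]
In local coordinates on $X$, put $w:=\partial_1\partial_2F-\partial_1\partial_2F'$. Under a change of coordinates $\kappa$, the terms $D^2\kappa(\alpha_1s,s')$ and $D^2\kappa(\alpha_1s',s)$ cancel. So $w$ is a global section of $f^*T_X$, and hence $dg(w(0),w(\infty))=0$. By Step~1, $g(F(0),F(\infty))$ vanishes identically. Since $(\alpha_1s)(\infty)=0$ and $s'(0)=0$, applying $\partial_1\partial_2$ gives
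\[
B_g\bigl((\alpha_1s)(0),s'(\infty)\bigr)+dg\bigl(\partial_1\partial_2F(0),\partial_1\partial_2F(\infty)\bigr)=0.
\]
Subtracting the same identity for $F'$ proves the claim.

Let $E_1$ and $E_2$ be the quotients of $V_z$ and $V_x$ by the two kernels of $B_g|_{V_x\times V_z}$. They are dual to each other, and $P_i$ surjects onto $E_i\otimes\OO_Y$. By the claim, if $s$ maps to zero in $E_1$, then $\alpha_1s$ maps to zero in $E_2$. So $\alpha_1$ induces a map $\Phi_1:E_1\otimes\OO_Y\to E_2\otimes L_1$, which is symmetric by the claim. In the same way $\alpha_2$ induces a symmetric map $\Phi_2:E_2\otimes\OO_Y\to E_1\otimes L_2$. In dual bases they are symmetric matrices with $\Phi_1\Phi_2=\phi\cdot I$.

By \eqref{torsion}, $L_1$ and $L_2$ become isomorphic on a connected finite \'etale cover of $Y$. Keep one component of the preimage of $Q$ and delete the others. If $E_1\neq0$, Theorem~\ref{HR} applies. So the rank of $\Phi_1$ along $Q$ is either $0$ or at least $a(\delta_M)$.

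{\it Step 4: the choice of $g$.} We return to the given chain. Since $\xi$ annihilates $T_2^+(y)$, it extends to a section of $f_2^*\Omega_X$. Let $\xi_z$ be its value at $z$. Then $\xi_z(s(z))=\xi(s(y))$ for all $s\in H^0(f_2^*T_X)$. Since $\xi$ also annihilates $T_1^+(y)$, the covector $\xi_z$ annihilates $V_z$. So it is the second component of a conormal vector of $\Sigma$, and we can choose $g$ with $\partial_zg(x,z)=\xi_z$.

Take a local section through $[C_2]$ of the smooth map $M_1\to X$ given by the starting point. Let $\psi(y')$ be the end of the $1$-chain assigned to $y'$. For each $v\in T_yX$, some section of $f_2^*T_X$ has the values $v$ at $y$ and $d\psi(v)$ at $z$. Thus $\xi_z\circ d\psi=\xi$. The function $g_1(x',y'):=g(x',\psi(y'))$ therefore satisfies the hypothesis of Lemma~\ref{hessian} for $C_1$, with $\partial_yg_1(x,y)=\xi$.

The rank of $\Phi_1$ at our chain is that of the form in Claim~\ref{sym}. This form depends on $s$ only through $s|_{C_1}$. By symmetry it depends on $s'$ only through $s'|_{C_1}$. So we may alter $s'$ on $C_2$ so that $s'(z)=d\psi(s'(y))$, and the form becomes
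\[
B_{g_1}\bigl((\alpha_1s)(x),s'(y)\bigr).
\]
Every section on $C_1$ extends over $C_2$. Hence $(\alpha_1s)(x)$ runs over $T_1^+(x)$ and $s'(y)$ runs over $T_1^+(y)$. By Lemma~\ref{hessian} the rank is $\rk\II_\xi$.
\end{proof}

\begin{them}\label{span}
Assume that $\delta:=2p+2-d_2>0$. Then $d_k-d_{k-1}\geq a(\delta)+1$ for $2\leq k<l_\K$. In particular $p\geq\delta+a(\delta)$ if $l_\K\geq3$.
\end{them}

\begin{proof}
Take a general chain $(C_2,\dots,C_k)$ in a component $M'$ of $M_{k-1}$ with $d(M')=d_{k-1}$. Let $y$ be its starting point and $V:=V_y$ the space of Lemma~\ref{tangent}. Then $\dim V=d_{k-1}$ and $V\supset T_2^+(y)$. Choose a component $K$ of $\K_y$, a general curve $[C_1]\in K$ and a general point $x\in C_1$. Since passing to subchains is smooth, $(C_1,\dots,C_k)$ is general in a component of $M_k$, and $(C_1,C_2)$ is general in a component $M$ of $M_2$. Lemma~\ref{tangent} gives
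\[
\dim(V+T_1^+(y))\leq d_k<n.
\]

Let $S\subset\PP(T_yX/V)$ be the closure of the projection of $\tau_y(K)$. By Proposition~\ref{nondeg} it is nonempty and nondegenerate. The map $K\dashrightarrow S$ is a submersion at $[C_1]$, and the affine tangent space of $S$ there is $(V+T_1^+(y))/V$. So $S$ is a proper subvariety, of dimension at most $d_k-d_{k-1}-1$. In particular $S$ is not linear, and its second fundamental form at a general point is nonzero. Pulling this form back to $K$, we find $\xi\in T_y^*X$ which annihilates $V+T_1^+(y)$ and satisfies
\[
0<\rk\II_\xi\leq\dim S\leq d_k-d_{k-1}-1.
\]

Since $T_1^+(y)\not\subset V$, we have $d(M)=\dim(T_1^+(y)+T_2^+(y))>p+1$. Also $d(M)\leq d_2$, so $\delta_M\geq\delta$. Proposition~\ref{key} gives $\rk\II_\xi\geq a(\delta_M)\geq a(\delta)$, which proves the first assertion. The second is the case $k=2$, since $d_2-d_1=p+1-\delta$.
\end{proof}

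\section{Lengths of Fano manifolds of dimension $\leq2p+3$}

\begin{them}\label{length}
Put $m:=2p+3-n$. If $m=0$, then $l_\K=3$. If $m\geq1$, then $l_\K\leq3$, and $l_\K=3$ implies $n\geq2a(m)+m+3$.
\end{them}

\begin{proof}
Assume $m\geq0$, and put $\delta:=2p+2-d_2$. Suppose that $l_\K\geq4$. By Lemma~\ref{growth} we have $d_2\leq n-2$, so $\delta\geq m+1>0$. Theorem~\ref{span} with $k=3$ gives
\[
d_3\geq2p+3+a(\delta)-\delta\geq2p+3\geq n,
\]
a contradiction. Hence $l_\K\leq3$. If $m=0$, then $d_2\leq2p+2<n$, and so $l_\K=3$.

Let $m\geq1$ and $l_\K=3$. Then $d_2\leq n-1$, so $\delta\geq m$. Theorem~\ref{span} gives $p\geq\delta+a(\delta)\geq m+a(m)$. Therefore $n=2p+3-m\geq2a(m)+m+3$.
\end{proof}

\begin{cor}\label{half}
If $p+2\geq\frac{n+1}{2}+\log_2n$, or if $p+2>\frac23n$, then $l_\K\leq2$.
\end{cor}

\begin{proof}
We have $p+2=\frac{n+1+m}{2}$. So the two hypotheses read $n\leq2^{m/2}$ and $n<3m+3$. Each implies $m\geq1$ and $n<2a(m)+m+3$.
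\end{proof}

\begin{exa}\label{sharp}
For $a=1,2,4,8$, let $X_a$ be $LG(3,6)$, $G(3,6)$, $S_5$ and $E_7(\omega_7)$ respectively, in the minimal embedding. It has dimension $3a+3$ and index $2a+2$, and two general points of it are not joined by two lines (\cite{HK}, \cite[Section 7]{Wa1}).

Given $1\leq m\leq8$, put $a:=a(m)$, and let $X$ be a general linear section of $X_a$ of codimension $a-m$. It is a Fano manifold of $\rho=1$, with $n=2a+m+3$ and $i_X=a+m+2$. Since $p+2\leq n+1<2i_X$, its minimal rational curves are lines. Thus $p=a+m$ and $2p+3-n=m$. A general pair of points on a general section is a general pair of points of $X_a$, so $l_\K\geq3$. By Theorem~\ref{length}, $l_\K=3$.
\end{exa}

\begin{exa}\label{four}
Let $V\subset\PP^N$ be a general intersection of three quadrics, with $N$ large, and let $X\subset G(2,N+1)$ be its variety of lines. By \cite{DM}, $X$ is a Fano manifold of $\rho=1$ with $n=2N-11$ and $-K_X=\OO_X(N-8)$. The lines on $X$ are the pencils of lines in planes of $V$. They cover $X$, since every line of $V$ lies in a plane of $V$. So $p=N-10$ and $n=2p+9$.

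Suppose that two disjoint lines $\ell,\ell'\subset V$ are joined by a chain of three pencils. The plane of the middle pencil meets $\ell$ and $\ell'$, so some line of $V$ meets both. This means that the three bilinear forms polar to the quadrics have a common zero on $\ell\times\ell'\cong\PP^1\times\PP^1$. For a general triple $(V,\ell,\ell')$ these forms are general, and they have no common zero. Hence $l_\K\geq4$, although $3(p+1)-n=p-6$ is arbitrarily large. In particular, even for large $p$, the range $n\leq2p+3$ in which we proved $l_\K\leq3$ cannot be enlarged to $n\leq2p+9$.
\end{exa}

\end{document}
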